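\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,noend,linesnumbered]{algorithm2e}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\srub}{\textsc{sr-ub}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Spending-Restricted Rounding and Nash Social Welfare:\\
A Short Proof of the Factor 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Spending-Restricted Rounding algorithm of Cole and Gkatzelis for
maximizing the Nash social welfare, whose approximation factor was shown to be 2
by Cole, Devanur, Gkatzelis, Jain, Mai, Vazirani, and Yazdanbod. This paper
contains:
\begin{itemize}
\item A short, self-contained proof that the factor is at most 2, for the same
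algorithm and against the same benchmark.
\item Direct verifications of the two accompanying facts: the factor is tight,
and it bounds the integrality gap of the spending-restricted program.
\end{itemize}
The earlier proof determines a worst-case distribution of value in each tree of
the rounding, and then checks a transcendental inequality for three ranges of
the tree size. We replace all of this with one elementary fact: if $k$ numbers
are each at least 1 and add up to at least $2k-1$, then their product is at
least $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 2015, Cole and Gkatzelis~\cite{CG} showed that the Nash social welfare (NSW)
can be approximated within a constant factor. The task is to divide indivisible
items among agents with additive utilities so that the geometric mean of the
utilities is as large as possible. Their \emph{Spending-Restricted Rounding}
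(SRR) algorithm rounds the equilibrium of a market in which no item may collect
more than one unit of money, and they bounded its approximation factor by
$2e^{1/e}\approx 2.89$. Cole et al.~\cite{CDG} then proved that the true factor
of this algorithm is 2.

Both analyses cut the equilibrium into \emph{matching-trees}. In a tree with $k$
agents, $k-1$ of them can be matched to an item of value more than $1/2$, but the
last one may be left with as little as $1/(2k)$. The difficulty is to show that
the gains of the others make up for her loss. To do so, \cite{CDG} use an
exchange argument to show that, in the worst case, at least
$\lfloor (k-2v)/(1+2v)\rfloor$ agents have value 1 or more, where $v$ is the
value of the unmatched agent. They then control the error caused by the floor,
and arrive at the inequality $v\,2^{(k+1)/(1+2v)}\ge 1$. This is checked
separately for $k\le 4$, for $k=5,6$, and for $k\ge 7$, using calculus in the
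first two ranges.

In this paper we show that none of these steps is needed. We do not track how
value is distributed among the agents of a tree. Instead, we pool the money spent
on all the items that are assigned before the matching into a single number, and
treat it like one more item to be matched. The classical Weierstrass product
inequality then shows that the product of the resulting $k$ numbers is at least
$k/2^k$. The unmatched agent holds at least a $1/k$ share of the pool, so the two
factors of $k$ cancel.

The pooling step and the product bound are our contribution. The algorithm, the
benchmark, the matching-trees, the count of the money in a tree, and the choice
of the unmatched agent all come from \cite{CG,CDG}. The idea that a poor
unmatched agent forces the others to be well off is from \cite{CDG}. We prove
everything that the analysis uses.

We know of no other proof of the factor 2 for this algorithm. Anari et
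al.~\cite{AMOV} extend it to separable piecewise-linear concave utilities by a
reduction to the theorem of \cite{CDG}. Related forest roundings give the factor
$2e^{1/(2e)}+\varepsilon$ for budget-additive utilities~\cite{GHM}, and a
weight-dependent factor for the weighted problem~\cite{BLPS}. Other algorithms do
better than 2. Barman, Krishnamurthy, and Vaish~\cite{BKV} reach
$e^{1/e}+\varepsilon$, and Viswanathan~\cite{Vis} recently obtained a factor
below $e^{1/e}$. Feng, Hu, and Li~\cite{FHL} use a different rounding to show
that the integrality gap of the program of \cite{CDG} is exactly $e^{1/e}$. These
results do not bound the factor of SRR, and we do not use them.

\section{Preliminaries}\label{sec:prelim}

Let $N$ be a set of $n$ agents and $M$ a set of items. Agent $i$ has value
$v_{ij}\ge 0$ for item $j$. An allocation $x$ gives disjoint bundles
$x_i\subseteq M$ to the agents, and $u_i(x)=\sum_{j\in x_i}v_{ij}$ is the utility
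of agent $i$. The NSW of $x$ is $(\prod_i u_i(x))^{1/n}$, and $\OPT$ is its
maximum over all allocations. We assume that $\OPT>0$, and we discard any item
that nobody values.

\paragraph{Market equilibrium:}
A \emph{spending-restricted} (SR) equilibrium consists of prices $p_j>0$ and
payments $b_{ij}\ge 0$ such that
\begin{enumerate}
\item every agent spends one unit of money: $\sum_j b_{ij}=1$;
\item the money $q_j:=\sum_i b_{ij}$ collected by item $j$ equals
$\min\{1,p_j\}$;
\item $b_{ij}>0$ only if item $j$ maximizes $v_{ij}/p_j$ for agent $i$.
\end{enumerate}
When $\OPT>0$, such an equilibrium exists and can be found in polynomial
time~\cite{CG,BGHM}. This is needed only to run the algorithm; the analysis
applies to any $(p,b)$ that satisfies the three conditions.

The \emph{spending graph} $Q(b)$ joins agent $i$ to item $j$ when $b_{ij}>0$. As
in \cite{CG,CDG}, we take it to be a forest. A cycle can always be broken by
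alternately raising and lowering the payments along it until one of them
vanishes.

\paragraph{Nash Social Welfare:}
Rescaling the values of an agent changes neither the equilibrium nor the ratio
between the NSW of two allocations. We may therefore assume that
$\max_j v_{ij}/p_j=1$ for every $i$, so that
\begin{equation}\label{eq:scale}
v_{ij}\le p_j \quad\text{for all } i,j, \qquad\text{with equality on the edges
of } Q(b).
\end{equation}
Let $h_j=\max\{1,p_j\}$, and note that $p_j=q_jh_j$. The benchmark of \cite{CG}
is
\[
\srub:=\Big(\prod_{j\in M}h_j\Big)^{1/n}.
\]

\begin{lemma}[\cite{CG}]\label{lem:ub}
$\OPT\le\srub$.
\end{lemma}
\begin{proof}
For any allocation $x$, let $s_i=\sum_{j\in x_i}q_j$. By \eqref{eq:scale} and
$h_j\ge 1$, we have
$u_i(x)\le\sum_{j\in x_i}q_jh_j\le s_i\prod_{j\in x_i}h_j$.
Since $\sum_i s_i\le\sum_j q_j=n$, the AM--GM inequality gives
$\prod_i s_i\le 1$. Hence $\prod_i u_i(x)\le\prod_j h_j$.
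\end{proof}

\section{A Short Analysis of the Spending-Restricted Rounding Algorithm}
\label{sec:analysis}

Algorithm~\ref{alg:srr} restates the SRR algorithm. We call an item \emph{early}
if it is assigned in Step 3 or 4, and \emph{late} otherwise. Thus a late item has
at least one child and $1/2<q_j\le 1$.

\begin{algorithm}
\DontPrintSemicolon
Find an SR equilibrium whose spending graph $Q(b)$ is a forest.\;
Root each tree of $Q(b)$ at an arbitrary agent.\;
Give each item that has no child to its parent.\;
Give each item with $q_j\le 1/2$ to its parent.\;
Match the other items to their neighbors in $Q(b)$, at most one per agent, so as
to maximize the NSW of the resulting allocation.\;
\caption{The SRR algorithm of \cite{CG}.}\label{alg:srr}
\end{algorithm}

\begin{theorem}[\cite{CDG}]\label{thm:main}
Every run of the SRR algorithm returns an allocation whose NSW is at least
$\srub/2\ge\OPT/2$.
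\end{theorem}

\begin{proof}
Since Step 5 picks the best matching, it suffices to exhibit one matching of the
late items for which the resulting allocation $x'$ has NSW at least $\srub/2$.

\smallskip\noindent\emph{The trees.}
Cut each early item off from all its children. Cut each late item off from all
its children except one who pays the most for it. Every edge that is cut carries
a payment of at most $1/2$: in the first case $q_j\le 1/2$, and in the second the
retained child pays at least as much, out of a total $q_j\le 1$. The components
of the pruned forest are the \emph{matching-trees}. They partition both the
agents and the items, so it is enough to match within each matching-tree $T$ so
that
\begin{equation}\label{eq:goal}
\prod_{i\in T}u_i(x')\ \ge\ 2^{-k}\prod_{j\in T}h_j,
\end{equation}
where $k$ is the number of agents in $T$.

No item was cut off from its parent, so the top vertex of $T$ is an agent. The
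parents of the other $k-1$ agents are distinct, and they form exactly the set $L$
of late items of $T$. The only payment that an agent of $T$ can make outside $T$
is from the top agent to her parent, along an edge that was cut. Hence, if $A$ is
the sum of $q_j$ over the early items of $T$, then
\begin{equation}\label{eq:money}
A+\sum_{j\in L}q_j\ \ge\ k-\tfrac12 .
\end{equation}

\smallskip\noindent\emph{The matching.}
The early items of $T$ belong to the agents of $T$, each of whom values her own
items at $p_j\ge q_j$. So some agent $\alpha\in T$ already has utility at least
$A/k$. In $T$, early items have degree 1 and late items have degree 2. Re-root
$T$ at $\alpha$, and give each late item to its unique child. Every agent other
than $\alpha$ receives exactly one late item $j$, which she values at
$p_j=q_jh_j$. Therefore
\begin{equation}\label{eq:match}
\prod_{i\in T}u_i(x')\ \ge\ \frac{A}{k}\prod_{j\in L}q_j\prod_{j\in L}h_j .
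\end{equation}

\smallskip\noindent\emph{The product.}
Let $y_1,\dots,y_k$ be the numbers $2A$ and $2q_j$ for $j\in L$. By
\eqref{eq:money}, their sum is at least $2k-1$. The $k-1$ numbers $2q_j$ lie in
$[1,2]$, which forces $2A\ge 1$ as well. Expanding the product
$\prod_t(1+(y_t-1))$ and dropping the nonnegative terms of degree two or more
gives
\[
2^k A\prod_{j\in L}q_j\ =\ \prod_{t=1}^k y_t\ \ge\ 1+\sum_{t=1}^k(y_t-1)\ \ge\ k .
\]
So the right-hand side of \eqref{eq:match} is at least
$2^{-k}\prod_{j\in L}h_j$. This is \eqref{eq:goal}, unless some early item
$j\in T$ has $h_j>1$. But such an item has $q_j=1$, so it was assigned in Step 3
and its parent spends her entire budget on it. Then $T$ consists of this item and
this agent alone, her utility is $p_j=h_j$, and \eqref{eq:goal} holds again.

Multiplying \eqref{eq:goal} over all matching-trees gives
$\prod_i u_i(x')\ge 2^{-n}\prod_j h_j$, and Lemma~\ref{lem:ub} completes the
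proof.
\end{proof}

Two further statements of \cite{CDG} accompany the theorem. Neither is used
above, and we verify them in Appendix~\ref{app:rest}, which also recalls the
program in question.

\begin{lemma}[\cite{CDG}]\label{lem:tight}
The factor 2 in Theorem~\ref{thm:main} cannot be lowered, even when the output is
compared with $\OPT$.
\end{lemma}

\begin{corollary}[\cite{CDG}]\label{cor:gap}
The SR program has integrality gap at most 2.
\end{corollary}

\section{Discussion}\label{sec:discussion}

The threshold $1/2$ plays two roles in the proof. It limits the money that can
leave a matching-tree, and it makes each $2q_j$ at least 1. The two roles balance
exactly, for every tree size. Of the value that a matched agent received in Steps
3 and 4, the proof uses nothing: the late items and the early items of one agent
per tree already meet the guarantee.

A natural question is whether pooling also shortens or sharpens the analyses of
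the forest roundings for budget-additive utilities~\cite{GHM} and for agents with
unequal weights~\cite{BLPS}.

\appendix
\section{Proofs of Lemma~\ref{lem:tight} and Corollary~\ref{cor:gap}}
\label{app:rest}

\subsection{Approximation Factor Lower Bound}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
We use the instance of \cite{CDG}, rescaled. For $\kappa\ge 3$, take agents
$0,1,\dots,\kappa$, and items $g_i$ and $\ell_i$ for $1\le i\le\kappa$. Item
$g_i$ is worth $1/2$ to agents $0$ and $i$. Item $\ell_i$ is worth
$1/2+1/\kappa$ to agent $i$. All other values are 0.

Price each item at its nonzero value. Let agent 0 pay $1/\kappa$ for each $g_i$,
and let agent $i\ge 1$ pay $1/2-1/\kappa$ for $g_i$ and $1/2+1/\kappa$ for
$\ell_i$. This is an SR equilibrium, its spending graph is a tree, and every item
is early.

If the root is agent 0, she receives all the $g_i$, and the product of the
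utilities is
\[
\frac{\kappa}{2}\Big(\frac12+\frac1\kappa\Big)^{\kappa}\ \le\
e^2\kappa\,2^{-\kappa-1}.
\]
If the root is $i\ge 1$, the only change is that $g_i$ goes to agent $i$, which
at most doubles the product. On the other hand, giving $g_1$ to agent 0 and every
other $g_i$ and $\ell_i$ to agent $i$ yields a product of at least $1/4$. For
every choice of root, the ratio of $\OPT$ to the NSW of the output is therefore
at least $\big(2^{\kappa}/(4e^2\kappa)\big)^{1/(\kappa+1)}$, which tends to 2.
\end{proof}

\subsection{Integrality Gap Upper Bound}

With the convention $0^0=1$, the SR program of \cite{CDG} is
\[
\max\ \left(\frac{\prod_{i,j}v_{ij}^{\,c_{ij}}}{\prod_j r_j^{\,r_j}}\right)^{1/n}
\quad\text{s.t.}\quad
\sum_j c_{ij}=1,\quad \sum_i c_{ij}=r_j\le 1,\quad
c_{ij}\ge 0,\quad c_{ij}\in\{0,r_j\}.
\]
Its relaxation drops the last constraint. Rescaling the values of an agent
multiplies the objective by a constant, so we may assume \eqref{eq:scale}.

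\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $x$ be an optimal allocation. Set $c_{ij}=v_{ij}/u_i(x)$ if $j\in x_i$, and
$c_{ij}=0$ otherwise. This is a feasible solution of the SR program, and its
objective value is $\OPT$.

Now take any feasible $(c,r)$ for the relaxation, and let $j$ range over the
items with $r_j>0$. By \eqref{eq:scale}, the objective is at most
\[
\prod_j\Big(\frac{q_jh_j}{r_j}\Big)^{r_j/n}
\ \le\ \srub\cdot\prod_j\Big(\frac{q_j}{r_j}\Big)^{r_j/n}
\ \le\ \srub\cdot\sum_j\frac{q_j}{n}\ \le\ \srub .
\]
The first inequality uses $r_j\le 1\le h_j$, and the second is AM--GM with the
weights $r_j/n$, which sum to 1. By Theorem~\ref{thm:main}, $\srub\le 2\,\OPT$.
\end{proof}

\end{document}
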